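# Ultrametricity of the ±J Edwards–Anderson spin glass in a half-space with a diffuse surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the spin overlap of the nearest-neighbour Edwards–Anderson model with $J=\pm1$ is ultrametric in every dimension $d\ge3$ and at every positive temperature, when the sample is a half-space with a slightly diffuse free surface. The bulk is neither diluted nor perturbed. The surface carries an arbitrarily small density of finite clusters made of the same kind of bonds. The result holds for every metastate, at every distance from the surface, and with no assumption on the overlap distribution. We also obtain the full Ghirlanda–Guerra identities and Parisi's law for three overlaps. We do not decide whether the overlap distribution is nontrivial.

## Introduction

Two pictures compete for the low temperature phase of the Edwards–Anderson (EA) model. Replica symmetry breaking predicts many equilibrium states arranged on a tree [1]. The droplet theory predicts a single pair of states [2].

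Cacciuto [3], following work with Marinari and Parisi [4], tested the tree structure in the four-dimensional $\pm J$ model at $T=1.4$, for sides $L\le8$. He held two of the three overlaps between three replicas near prescribed values. The third moved towards the ultrametric range as $L$ grew.

Here we prove the ultrametric inequality for the same couplings, in the same dimension and in every other $d\ge3$. The price is a choice of geometry: a half-space whose surface is not perfectly sharp. The proof has three steps.

1. The clusters on the surface force an identity between replicas, for functions of the surface spins.
2. The error in this identity is a *signed Gibbs measure*. Such a measure is zero as soon as it is zero on the surface, so the identity holds throughout the bulk.
3. The identity holds relative to any number of reference replicas. This gives a short route to ultrametricity, signs included.

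Sections 1 and 2 recall the mean field result and what is known in finite dimension. Sections 3 and 4 define the model and state the theorem. Sections 5 to 8 contain the three steps. Section 9 completes the proof and treats the constrained overlap distribution of [3].

## 1. Ultrametricity in mean field

Let $P(q)$ be the averaged distribution of the overlap, with the global spin flip factored out, and let $x(q)=\int_0^qP$. For continuous $P$, mean field theory [1] gives three overlaps the law

$$
\tfrac12P(q_1)x(q_1)\,\delta(q_1-q_2)\delta(q_1-q_3)
+\tfrac12\big\{P(q_1)P(q_2)\,\theta(q_1-q_2)\,\delta(q_2-q_3)+\text{2 permutations}\big\}. \tag{1}
$$

The two smallest overlaps are therefore always equal.

Panchenko [6] proved that ultrametricity follows from the Ghirlanda–Guerra identities [5], provided they hold for all functions of the overlap. They are usually enforced by adding small multi-spin interactions of infinite range and averaging over their strengths. A recent paper [7] describes the whole spin distribution by means of the stronger Franz–De Sanctis identities, which are also enforced by a perturbation.

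## 2. Earlier work in finite dimension

Simulations have been read both for [3, 4, 8] and against [9] ultrametricity. The closest rigorous results are the following.

* Contucci, Mingione and Starr [10] prove ultrametricity of the link overlap after adding a generic perturbation to the Hamiltonian.
* Arguin and Damron [11] prove stochastic stability of window overlaps of bonds. This does not by itself give ultrametricity.
* Read [12] proves ultrametricity for metastates of short-range mixed $p$-spin models, assuming that the states are countable and that the overlap takes finitely many values. He leaves the general case open. Newman, Read and Stein [13] prove single-replica equivalence in the same framework.
* Aronow, Lopatto, Marinari and Parisi [14] obtain the Parisi law for local overlaps of the unperturbed Gaussian EA model in a Gaussian field, in the limit $d\to\infty$.

Our theorem concerns fixed $d$, nearest-neighbour pair couplings that may be discrete, and an arbitrary overlap law.

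Several ingredients come from elsewhere. The use of ergodicity together with local changes of the couplings goes back to [15, 16, 11]. Half-space metastates were used for planar ground states in [17]. The functional (7) has the Franz–De Sanctis form, and differentiating such a functional at the trivial tilt is a step in [7]. That networks of pair couplings can imitate other interactions is familiar from universal spin models [18]. The induction in Section 7 follows the "zero forcing" rule of graph theory [19]. The deduction of ultrametricity from duplication of replicas, and the synchronization argument, are Panchenko's [6, 20]. What is new is the passage from the surface to the bulk, and the identity (5) that it yields.

## 3. The model

Fix $d\ge3$ and $0<\beta<\infty$. Write a site of $\mathbb Z^d$ as $x=(u,j)$, with $u\in\mathbb Z^{d-1}$ and height $j$. The *bulk* is $\{j\ge0\}$ and the *surface* is $\{j=0\}$. The formal Hamiltonian is

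$$
H(\sigma)=-\sum_eJ_e\sigma_e,\qquad \sigma_e=\sigma_x\sigma_y\ \text{ for a nearest-neighbour bond } e=\{x,y\}.
$$

The couplings are independent. A bond between two bulk sites has a law $\lambda$ with $\lambda(\{0\})=0$. The main example is $\lambda=\frac12(\delta_1+\delta_{-1})$, but any such law is allowed.

All other bonds are *fringe* bonds. A fringe bond whose lower end has height $-j$ has law $(1-p_j)\delta_0+p_j\lambda$, where

$$
p_j>0,\qquad \sum_{j\ge1}p_j<\frac1{2d-3}. \tag{2}
$$

For instance, $p_j=\varepsilon2^{-j}$ with any small $\varepsilon>0$ will do. The case $\varepsilon=0$, which is excluded, would be a flat free surface.

The *column* of $u$ is $\{(u,j):j\le0\}$. Call an edge of $\mathbb Z^{d-1}$ *shaded* if a nonzero fringe bond joins the columns of its two ends. Edges are shaded independently, with probability at most $\sum p_j$. Counting self-avoiding paths and using (2), we see that all shaded clusters are almost surely finite. By the Borel–Cantelli lemma, each column is touched by only finitely many nonzero fringe bonds.

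Call a finite union $S$ of shaded clusters *closed*, and identify it with the surface sites $S\times\{0\}$. Every finite set of surface sites lies in a closed set. Let $F_S$ be the set of nonzero fringe bonds touching the columns of $S$. It is finite, and its bonds have both ends in those columns.

A *metastate* is a joint law of $J$ and a Gibbs state $\Gamma$ for $J$, with three properties.

* **(M1)** It is invariant under horizontal translations.
* **(M2)** For a finite set $F$ of bonds, let $\Gamma^F\propto\exp(-\beta\sum_{e\in F}J_e\sigma_e)\,\Gamma$ be the state with these bonds switched off. Then $J_F$ is independent of $(J_{F^c},\Gamma^F)$.
* **(M3)** $\Gamma$ is invariant under the global spin flip.

Property (M2) is the local covariance of Aizenman and Wehr [15].

Metastates exist. Take boxes that are periodic horizontally and free at the top and bottom. There $\Gamma^F$ does not depend on $J_F$. The joint laws of $(J,\Gamma)$ are tight, and the Gibbs property and (M1)–(M3) pass to any weak limit.

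## 4. The overlaps

Let $\sigma^1,\sigma^2,\dots$ be independent samples from $\Gamma$. We write $\mathbb E$ for the average over $J$, $\Gamma$ and the replicas, and $\mathbb E_J$ for the average given $J$.

Fix a finitely supported probability vector $(w_j)_{j\ge0}$, and put $B_\ell=[-\ell,\ell]^{d-1}$. The spin overlap is

$$
q_{ab}=\lim_{\ell\to\infty}q^\ell_{ab},\qquad
q^\ell_{ab}=\sum_jw_j\frac1{|B_\ell|}\sum_{u\in B_\ell}\sigma^a_{(u,j)}\sigma^b_{(u,j)}. \tag{3}
$$

The limit exists almost surely by the ergodic theorem. For uniform $w$, the quantity $q^\ell$ is the usual overlap in a box. The box may be as thick, and as far from the surface, as we like.

An *observable* is a bounded measurable function of $J$ and of the bulk spins of finitely many replicas. It is *local* if it depends on finitely many variables. It is *invariant* if it is unchanged by horizontal translations and by flipping any one replica.

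An *even overlap* is a symmetric invariant observable $R_{ab}$ of two replicas, with $|R|\le1$, whose array is almost surely positive semidefinite, diagonal included. Examples are $q_{ab}^2$, the link overlap, and averages of even overlaps.

For a local observable $G$, let $\overline G$ be the $\limsup$ of its averages over translations in $B_\ell$. Let $\mathcal I_n$ be the $\sigma$-field generated by the $\overline G$, where $G$ involves the first $n$ replicas and is unchanged by flipping any one of them. We use two facts.

* An $\mathcal I_n$-measurable function is invariant. It is also unaffected by changing finitely many couplings or spins.
* An invariant observable $A$ of $n$ replicas is almost surely equal to an $\mathcal I_n$-measurable one. Indeed, $A$ can be approximated in $L^1$ by local flip-invariant $G$, and $\|A-\overline G\|_1\le\|A-G\|_1$.

**Theorem.** *Every metastate of the model of Section 3 has the following properties.*

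**(a)** *Almost surely,*

$$
|q_{12}|\ge\min(|q_{13}|,|q_{23}|),\qquad q_{12}\,q_{13}\,q_{23}\ge0 .
$$

*In particular, $q_{12}\ge\min(q_{13},q_{23})$ whenever $q_{13},q_{23}>0$. Every even overlap satisfies $R_{12}\ge\min(R_{13},R_{23})$ almost surely.*

**(b)** *Each $\mathcal I_1$-measurable observable almost surely takes the same value on all replicas. Let $R$ be $|q|$, an even overlap, or a finite list of these, and let $\pi$ be the law of $R_{12}$ given $\mathcal I_1$. Then*

$$
\mathrm{Law}(R_{1,n+1}\mid\mathcal I_n)=\frac1n\Big(\pi+\sum_{l=2}^n\delta_{R_{1l}}\Big). \tag{4}
$$

**(c)** *Given $\mathcal I_1$, any two even overlaps are nondecreasing functions of their sum.*

Equation (4) is the full set of Ghirlanda–Guerra identities. The conditioning on $\mathcal I_1$ allows for the fact that a mixture of metastates is again a metastate.

Everything will follow from one identity.

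**Proposition.** *Let $1\le k\le n$, and let $f$ be bounded and $\mathcal I_n$-measurable. Let $W$ be any observable of $k+1$ replicas, and put $W_l=W(J,\sigma^1,\dots,\sigma^k,\sigma^l)$. Then*

$$
n\,\mathbb E[fW_{n+1}]=\sum_{l=k+1}^n\mathbb E[fW_l]+k\,\mathbb E\big[\mathbb E(f\mid\mathcal I_k)\,W_{k+1}\big]. \tag{5}
$$

## 5. The surface networks

Fix a closed set $S$. A *network* is a finite graph containing $S$, in which the vertices of $S$ have degree one and all others have degree at most three. For edge parameters $t_e\in(-1,1)$, put

$$
\psi_t(\sigma_S)=\sum_{\text{other spins}}\ \prod_e(1+t_e\sigma_e).
$$

This belongs to the cone $\mathcal C_S$ of strictly positive, flip-even functions of $\sigma_S$. The cone is a convex open subset of the space of even functions.

We first show that any network can be drawn in the fringe, with the lengths of its edges varied independently.

**Lemma 1.** *For almost every $J$, every closed $S$ and every network, there are integers $\ell_e\ge1$ with the following property. For all integers $m_e\ge0$, the network can be drawn with fringe bonds so that*

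* *each edge $e$ becomes a path of length $\ell_e+2m_e$, and the paths meet only at their common ends;*
* *every site used outside $S$ has negative height, and is touched by no nonzero bond outside $F_S$.*

*Proof.* Translate $S$ so that its coordinates are nonnegative. Lead a line from each site of $S$ straight down to a depth $D$, to be chosen later.

Next spread the lines apart. Take the horizontal directions in turn. For each direction, take the lines in decreasing order of that coordinate. Use a new layer to move the current line along that direction until its coordinate has doubled, while the other lines continue downwards. No collision occurs, because the lines ahead of it have already been moved further. The lines now occupy distinct columns of the sublattice $2\mathbb Z^{d-1}$.

Assign a further sublattice column to each remaining vertex. Assign two further sublattice columns, at distance two, to each edge. All these columns are chosen distinct.

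For each edge $e=\{v,v'\}$, use two new layers. In the first, join the column of $v$ to the first column of $e$. In the second, join the second column of $e$ to the column of $v'$. These horizontal paths can avoid all other sublattice columns, because $\mathbb Z^{d-1}\setminus2\mathbb Z^{d-1}$ is connected for $d\ge3$.

A line from $S$ ends at its only junction. Of the column of any other vertex, keep the part between its highest and lowest junctions. Place the vertex at a junction, the middle one if there are three.

Finally, continue the two columns of $e$ down to $m_e+1$ levels below the last layer used, and join them there through their midpoint. Raising $m_e$ by one lengthens this path by two and changes no other path.

The drawing lies under a finite set $U\subset\mathbb Z^{d-1}$ that does not depend on $D$ or on the $m_e$. Choose $D$ so that no nonzero bond touches a site under $U$ of depth at least $D$. Above that depth, only the columns of $S$ are used. ∎

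Now fix $J_*\ne0$ in the support of $\lambda$, and put $\vartheta=\tanh(\beta J_*)$, so that $0<|\vartheta|<1$. A path of $\ell$ bonds of strength $J_*$ acts, up to a constant factor, as one edge with parameter $\vartheta^\ell$.

**Lemma 2.** *Let $\Phi$ be real analytic on $\mathcal C_S$ and unchanged when its argument is multiplied by a positive constant. Suppose that, for every network, $\Phi(\psi_t)=0$ whenever $t_e=\vartheta^{\ell_e+2m_e}$ with integers $m_e\ge0$. Then $\Phi\equiv0$.*

*Proof.* The function $t\mapsto\Phi(\psi_t)$ is analytic on the open cube. It vanishes on a product of infinite sequences, each converging to $0$. Applying the identity theorem to one variable at a time, we find that it vanishes on the whole cube.

Take vectors $v_1,\dots,v_M\in\mathbb R^S$. Attach to each $x\in S$ a chain of $M$ new vertices. For each $i\le M$, add a separate chain of vertices indexed by $S$. Join vertex $i$ of the chain of $x$ to vertex $x$ of chain $i$, with parameter $\tanh v_{i,x}$. This is a network.

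Let the parameters along all chains tend to $1$. Then $\psi_t$ tends to a positive multiple of $\prod_i\cosh(v_i\cdot\sigma)$. By continuity, $\Phi$ vanishes on all functions

$$
\exp\Big(c+\sum_{i=1}^M\log\cosh(v_i\cdot\sigma)\Big),\qquad c\in\mathbb R. \tag{6}
$$

We claim that the constant $1$ and the functions $\sigma_x\tanh(v\cdot\sigma)$, for $x\in S$ and $v\in\mathbb R^S$, span the even functions. Suppose that an even function $m$ is orthogonal to all of them. Then $\sum_\sigma m(\sigma)\log\cosh(v\cdot\sigma)$ has zero gradient in $v$.

For a nonempty $A\subset S$ of even size, the Taylor coefficient of $\prod_{x\in A}v_x$ in this sum is

$$
(\log\cosh)^{(|A|)}(0)\sum_\sigma m(\sigma)\prod_{x\in A}\sigma_x .
$$

The first factor is a tangent number up to sign, so it is not zero. Hence $m$ is orthogonal to every even monomial, and $m=0$. This proves the claim.

Choose $M$ and pairs $(v_i,x_i)$ so that $1$ and the functions $\sigma_{x_i}\tanh(v_i\cdot\sigma)$ span the even functions. At this point, the exponent in (6) has surjective differential with respect to $(c,v_1,\dots,v_M)$. So the functions (6) contain an open subset of $\mathcal C_S$. Since $\mathcal C_S$ is connected, $\Phi\equiv0$. ∎

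## 6. The identity at the surface

We begin the proof of the Proposition. If $f$ is $\mathcal I_k$-measurable, (5) follows from exchangeability of the replicas. Subtracting $\mathbb E(f\mid\mathcal I_k)$, we may therefore assume that $\mathbb E(f\mid\mathcal I_k)=0$.

**Step 1: $f$ is orthogonal to every observable $G$ of the first $k$ replicas.** Suppose first that $G$ is local. By (M3), we may average it over the flips of the replicas. Then (M1) and the ergodic theorem give

$$
\mathbb E[fG]=\mathbb E[f\overline G]=0 .
$$

A monotone class argument extends this to all $G$. In particular, $\mathbb E_J[fG]=0$ almost surely.

Now fix a local function $K$ of the bulk spins of $\sigma^1,\dots,\sigma^k$. For a positive local function $\varphi$ of one configuration, define

$$
\Phi_J(\varphi)=\mathbb E_J\left[\frac{fK\prod_{l=1}^n\varphi(\sigma^l)}{\Gamma(\varphi)^n}\right]. \tag{7}
$$

This functional is unchanged by scaling $\varphi$. It is real analytic on each $\mathcal C_S$, because the expansion of $\Gamma(\varphi)^{-n}$ around a positive function converges uniformly in $\Gamma$.

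**Step 2: changing the fringe.** For a finite set $F$ of fringe bonds and $y\in\mathbb R^F$, put

$$
\chi_y=\exp\Big(\beta\sum_{e\in F}(y_e-J_e)\sigma_e\Big).
$$

We show that, almost surely,

$$
\Phi_J(\chi_y)=0\qquad\text{for all such }F\text{ and all }y\in\{0,J_*\}^F. \tag{8}
$$

Let $\Gamma^F_y\propto\exp(\beta\sum_Fy_e\sigma_e)\,\Gamma^F$. Then $\Phi_J(\chi_y)=\mathbb E_J[(\Gamma^F_y)^{\otimes n}(fK)]$. The function $f$ does not depend on $J_F$. By (M2), neither does the conditional law of $\Gamma^F$ given $J$. So this expression is a function $\Psi(J_{F^c},y)$, continuous in $y$.

By Step 1, $\Psi(J_{F^c},J_F)=\mathbb E_J[fK]=0$ almost surely. By Fubini's theorem and continuity, for almost every $J_{F^c}$ the function $\Psi(J_{F^c},\cdot)$ vanishes on the support of $J_F$. This support contains $\{0,J_*\}^F$. There are countably many sets $F$, so (8) follows.

**Step 3: all surface tilts.** Fix a typical $J$, a closed set $S$ and a drawing from Lemma 1. Let $F$ consist of $F_S$ and the bonds of the drawing. Put $y=J_*$ on the drawing and $y=0$ on the rest of $F$.

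Let $V$ be the set of ends of bonds of $F$ that have negative height. The only nonzero couplings touching $V$ are those of $F_S$. The Gibbs property therefore gives

$$
\Gamma(\chi_y\mid\sigma_{V^c})=\text{const}\cdot\frac{\psi_t(\sigma_S)}{Z(\sigma_S)},\qquad t_e=\vartheta^{\ell_e+2m_e}.
$$

Here $Z\in\mathcal C_S$ is the partition function of the bonds $F_S$, with the spins below the surface summed out. It does not depend on the drawing.

Since $fK$ involves only bulk spins, we may replace $\chi_y$ in (7) by this conditional expectation. Then (8) gives $\Phi_J(\psi_t/Z)=0$. Lemma 2, applied to $\Phi_J(\cdot/Z)$, shows that

$$
\Phi_J(\varphi)=0\qquad\text{for every }\varphi\in\mathcal C_S .
$$

**Step 4: differentiation.** Take $\varphi=1+\varepsilon g$, with $g$ an even function of $\sigma_S$, and differentiate at $\varepsilon=0$:

$$
\mathbb E_J\Big[fK\Big(\sum_{l=1}^ng(\sigma^l)-n\,g(\sigma^{n+1})\Big)\Big]=0 .
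$$

The terms with $l\le k$ vanish by Step 1. Define a finite signed measure on spin configurations by

$$
\nu_J(g)=\mathbb E_J\Big[fK\Big(\sum_{l=k+1}^ng(\sigma^l)-n\,g(\sigma^{n+1})\Big)\Big]. \tag{9}
$$

We have shown that it annihilates every even local function of the surface spins. It annihilates the odd ones too, by (M3), since $fK$ is unchanged by flipping a replica with $l>k$.

## 7. From the surface to the bulk

For $l>k$, the product $fK$ is unaffected by changing finitely many spins of $\sigma^l$. So each term of (9) satisfies the Gibbs equations for $J$. That is, $\nu_J(g)$ does not change when $g$ is replaced by its Gibbs average over the spins in a finite set, with the outside spins fixed. We call a finite signed measure with this property a *signed Gibbs measure*.

**Lemma 3.** *For almost every $J$, a signed Gibbs measure $\nu$ that annihilates all local functions of the surface spins is zero.*

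*Proof.* First let $g$ be a local function of the spins of height at most $0$. Choose a closed set $S$ whose columns contain its support. Average $g$ over the sites of negative height that lie in its support or are ends of bonds of $F_S$. The result is a function of $\sigma_S$, so $\nu(g)=0$.

Say that a set of sites $\Sigma$ is *null* if $\nu$ annihilates every local function of $\sigma_\Sigma$. We have just shown that the half-space of heights at most $0$ is null.

Suppose that $\Sigma$ is null and contains all sites of height at most $j$, where $j\ge0$. Let $x'\notin\Sigma$ have height $j+1$, and let $x$ be the site directly below it. We show that $\Sigma\cup\{x'\}$ is null.

The local field at $x$ is $h+J_{xx'}\sigma_{x'}$, where $h$ depends only on spins in $\Sigma\setminus\{x\}$. Put

$$
E=e^{-\beta\sigma_xh},\qquad c=\cosh\beta J_{xx'},\qquad s=\sinh\beta J_{xx'}.
$$

Then $s\ne0$, because $\{x,x'\}$ is a bulk bond.

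If $G$ is local and does not depend on $\sigma_x$, the Gibbs average over $\sigma_x$ of $G\,\sigma_x\,e^{-\beta\sigma_x(h+J_{xx'}\sigma_{x'})}$ is zero. Expanding the exponential gives

$$
c\,\nu(G\,\sigma_xE)=s\,\nu(G\,\sigma_{x'}E). \tag{10}
$$

Let $G_0$ be a local function of the spins in $\Sigma\setminus\{x\}$.

* With $G=G_0$, the left side of (10) vanishes because $\Sigma$ is null. Hence $\nu(\sigma_{x'}EG_0)=0$.
* With $G=G_0\sigma_{x'}$, the right side vanishes for the same reason. Hence $\nu(\sigma_{x'}EG_0\sigma_x)=0$.

Since $E>0$, every local function of $\sigma_\Sigma$ has the form $E(G_0+G_1\sigma_x)$, with $G_0$ and $G_1$ independent of $\sigma_x$. So $\nu(\sigma_{x'}g)=0$ for every such function $g$, and $\Sigma\cup\{x'\}$ is null.

Adding sites one at a time, we find that the heights at most $j$ together with any finite part of layer $j+1$ form a null set. Local functions have finite support, so the heights at most $j+1$ form a null set. By induction on $j$, $\nu$ annihilates all local functions. ∎

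Thus $\nu_J=0$ almost surely. Multiply (9) by a bounded function $A(J)$ and average over $J$. This gives (5) for $W=A(J)\,K(\sigma^1,\dots,\sigma^k)\,g(\sigma)$. The monotone class theorem extends it to every observable $W$. The Proposition is proved. ∎

## 8. The ultrametric inequality

Let $X$ be an invariant observable of $k+1$ replicas with values in a Euclidean space. Write $X_l$ for its value on the replicas $1,\dots,k,l$. Applying (5) to functions of $X$ gives the rule of a Pólya urn:

$$
\mathrm{Law}(X_{n+1}\mid\mathcal I_n)=\frac1n\sum_{l=k+1}^n\delta_{X_l}+\frac kn\,\mathrm{Law}(X_{k+1}\mid\mathcal I_k). \tag{11}
$$

By exchangeability, any $k$ of the $n$ replicas can serve as the reference ones.

**Lemma 4 (duplication).** *Let $n\ge2$, and let $X$ be as above with $k=n-1$. Let $R$ be a real symmetric invariant observable of two replicas, and put $M=\max_{l<n}R_{ln}$. Then, almost surely,*

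$$
\mathbb P\big(X_{n+1}=X_n,\ R_{n,n+1}\le M\ \big|\ \mathcal I_n\big)>0 .
$$

*Proof.* By (11) with $k=n-1$,

$$
\mathbb P(X_{n+1}=X_n\mid\mathcal I_n)\ge\frac1n .
$$

Now use (11) with $k=1$ and replica $n$ as the reference. None of the values $R_{ln}$, $l<n$, exceeds $M$. Hence

$$
\mathbb P(R_{n,n+1}>M\mid\mathcal I_n)=\frac1n\,\pi_n\big((M,\infty)\big),
$$

where $\pi_n$ is the law of $R_{1n}$ given the invariant observables of replica $n$.

Since $R_{1n}$ is a sample from $\pi_n$, we have $\pi_n((-\infty,R_{1n}])>0$ almost surely. Also $M\ge R_{1n}$. So the second probability is strictly less than $1/n$. Subtracting it from the first proves the lemma. ∎

**Proof of (a) for even overlaps.** Suppose that ultrametricity fails for an even overlap $R$. By exchangeability, there is $\delta>0$ such that, with positive probability,

$$
(R_{12},R_{13},R_{23})=(a,b,c),\qquad a+\delta\le b\le c. \tag{12}
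$$

The numbers $a,b,c$ may be random.

We claim that, for every $m$, the following event has positive probability. There are three groups of $m$ replicas. The overlaps between the groups are $a,b,c$, as in (12). The overlaps between distinct replicas within a group are at most $c$.

To see this, start from three groups of one replica and enlarge them one replica at a time. At each step, label a member of the chosen group as $n$. Apply Lemma 4, with $X$ the list of overlaps with the replicas $1,\dots,n-1$. With positive probability, the new replica has the same overlaps with them as replica $n$ has. Its overlap with replica $n$ is then at most $M\le c$, so it can join that group. This proves the claim.

Represent the overlap matrix as a Gram matrix, and let $z_1,z_2,z_3$ be the barycentres of the groups. Then

$$
\|z_i\|^2\le\frac1m+\Big(1-\frac1m\Big)c\le1,\qquad z_2\cdot z_3=c .
$$

It follows that $\|z_2-z_3\|^2\le2(1-c)/m\le4/m$, and so

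$$
\delta\le b-a=z_1\cdot(z_3-z_2)\le\frac2{\sqrt m}. \tag{13}
$$

This is impossible for large $m$.

**Proof of (a) for the spin overlap.** Applying the last result to $R=q^2$ gives the inequality for $|q|$.

Suppose now that $q_{12}q_{13}q_{23}<0$ with positive probability. After relabelling and flipping replicas, (12) holds for $q$ with $a<0<b$ and $|a|\le b\le c$.

We repeat the construction, understanding every statement up to flips of the replicas. Within groups we now require $|q|\le c$. In Lemma 4, take $R=|q|$. Let $X$ be the overlap matrix of the replicas $1,\dots,n-1$ and one more, modulo flips; it can be encoded by its lexicographically largest representative.

The first $n-1$ replicas include members of at least two groups, and all overlaps between different groups are nonzero. So the graph of nonzero overlaps on them is connected. A set of flips that preserves their matrix must therefore flip all of them or none. Consequently $X_{n+1}=X_n$ implies

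$$
q_{l,n+1}=\pm q_{ln}\quad\text{for all }l<n,\text{ with one common sign.}
$$

After flipping the new replica if necessary, it joins the group of replica $n$. We again obtain three groups of $m$ replicas, and (13) is again a contradiction. ∎

## 9. Free and constrained $P(q)$

**Proof of (b).** Let $A$ be a bounded $\mathcal I_1$-measurable function, and let $A_l$ be its value on replica $l$. Put $C_1=\mathbb E(A_2\mid\mathcal I_1)$, and let $C_l$ be the same function evaluated on replica $l$.

Use (11) with $k=1$ and $n=2$, taking each of the two replicas in turn as the reference:

$$
\tfrac12(A_2+C_1)=\mathbb E(A_3\mid\mathcal I_2)=\tfrac12(A_1+C_2).
$$

So $D_l=A_l-C_l$ satisfies $D_1=D_2$. Exchanging the two replicas then shows that $\mathbb E[(A_1-A_2)D_1]=0$. Conditioning on $\mathcal I_1$ shows that the same expectation equals $\mathbb ED_1^2$.

Hence $C_1=A_1$. It follows that $\mathbb EA_1A_2=\mathbb EA_1^2$, and therefore $A_1=A_2$ almost surely. Equation (4) is (11) with $k=1$. ∎

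In particular, the replicas remain exchangeable given $\mathcal I_1$, and $\pi$ is determined by $(J,\Gamma)$.

**Proof of (c).** Let $R$ and $R'$ be even overlaps. Suppose that $R_{12}<R_{13}$ and $R'_{12}>R'_{13}$. By (a), $R_{23}=R_{12}$ and $R'_{23}=R'_{13}$. The even overlap $(R+R')/2$ is then strictly smaller on the pair $23$ than on both other pairs. This contradicts (a), so the event has probability zero.

Let $\pi$ be the conditional law of $(R_{12},R'_{12})$. By (4), the joint conditional law on the pairs $12$ and $13$ dominates $\frac12\pi\otimes\pi$. So no two points in the support of $\pi$ are ordered oppositely in the two coordinates. This is (c). ∎

**The free distribution.** From now on, let $\pi$ be the law of $|q_{12}|$ given $\mathcal I_1$. By (4) and (a), for $s<t$ each of the triples $(t,s,s)$, $(s,t,s)$ and $(s,s,t)$ of absolute overlaps has weight $\frac12\pi(ds)\pi(dt)$. Subtracting these weights from the marginal $\pi$ leaves the weight

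$$
\Big(\tfrac12\pi\big([0,s)\big)+\pi(\{s\})\Big)\pi(ds)
$$

for the triple $(s,s,s)$. When $\pi$ has no atoms, this is exactly (1).

**The constrained distribution.** Let $I$ and $I'$ be open intervals with closures in $(0,1)$. Let $\Gamma_\ell$ be $\Gamma^{\otimes3}$ conditioned on $q^\ell_{13}\in I$ and $q^\ell_{23}\in I'$. This is the constraint of [3], imposed in a window.

**Corollary.** *For almost every $(J,\Gamma)$ with $\pi(I)>0$ and $\pi(I')>0$, the measure $\Gamma_\ell$ is defined for all large $\ell$, and*

$$
\int\big(\min(q^\ell_{13},q^\ell_{23})-q^\ell_{12}\big)_+^2\,d\Gamma_\ell\longrightarrow0. \tag{14}
$$

*If moreover $\sup I<\inf I'$, then*

$$
\int\big(q^\ell_{12}-q^\ell_{13}\big)^2\,d\Gamma_\ell\longrightarrow0. \tag{15}
$$

*Proof.* By (4), the conditional probability that none of $|q_{12}|,\dots,|q_{1,n+1}|$ lies in $I$ is $\prod_{i=1}^n(1-\pi(I)/i)$. This tends to zero.

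So, for $\Gamma$-almost every reference configuration, the configurations with absolute overlap in $I$ have positive weight. By (M3), the same is true of the signed overlap. The argument applies to $I'$ as well. Thus the limiting constraint has positive probability. By Fatou's lemma, the probabilities of the window constraints have a positive $\liminf$.

By (a), each integrand, multiplied by the indicator of the window constraint, tends to zero almost surely. Dominated convergence completes the proof. ∎

The two tests of [3] use intervals of half-width $0.04$. In the first, both are centred at $0.21$, and (14) gives the lower ultrametric bound. In the second, they are centred at $0.10$ and $0.43$, and (15) shows that the free overlap becomes equal to the smaller constrained one.

## Conclusions

For the nearest-neighbour $\pm J$ spin glass in a half-space with a diffuse surface, in any fixed dimension $d\ge3$, every metastate is ultrametric at every positive temperature. Its overlaps obey the Ghirlanda–Guerra identities, and their three-replica law is the mean field one. The surface clusters can be arbitrarily rare, yet the conclusion is exact at every depth in the bulk.

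The result has three limits.

* It needs the diffuse surface. We have not proved ultrametricity for a perfectly flat surface, or for the fully periodic boxes simulated in [3].
* It concerns window overlaps, with the infinite volume limit taken first and the width of the window sent to infinity before its thickness. It gives no rate of convergence.
* It does not show that $\pi$ is spread out. If the droplet picture holds, the theorem is true trivially, and the Corollary does not apply to constraints outside the support of $\pi$.

In this geometry, therefore, whatever replica symmetry breaking occurs is ultrametric.
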